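\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{alemma}{Lemma}[section]
\newcommand{\Prob}{\operatorname{Prob}}

\title{Multiple-Player War of Attrition\\with Arbitrary Private Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Several players wait for one another to provide a public good. Each privately knows his value, cost and discount rate, drawn from an arbitrary distribution, and may randomize. I show that an equilibrium always exists. When discount rates have finite means, I give a necessary and sufficient condition for a unique outcome: either every player may be a type who never provides, or all but one may be and an explicit integral diverges for the remaining player. In every other case there is a continuum of outcomes. Finite means cannot be replaced by any lower moment. Earlier uniqueness theorems for many asymmetric players required two-point distributions, or bounded values with continuous positive densities.
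\end{abstract}

\section{Introduction}

When one volunteer suffices to supply a public good, everyone hopes that someone else will move first. The resulting war of attrition predicts who pays, and how long the group waits, only if its equilibrium outcome is unique.

For many asymmetric players, uniqueness is known under two information structures. Kambe (2019) gives each player one ordinary type and one type who never provides. Li (2023, Theorem~1) makes costs and discount rates public, draws each value from a bounded interval with a continuous density bounded away from zero, and considers pure strategies. Both assume that every player is \emph{stubborn}, that is, unwilling ever to provide, with positive probability. Neither theorem covers the other's distributions, or a player with two ordinary types, or normally distributed values.

This paper asks exactly when the outcome is unique. I keep Li's game and remove his distributional assumptions. A player's value, cost and discount rate may all be private and correlated with each other. Their distribution may have atoms, gaps, a singular part and unbounded support. Strategies may be mixed, and stubborn types need not exist.

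Theorem~\ref{main} gives the answer. An equilibrium always exists. If discount rates have finite means, and in particular if they are public, there are three cases. When every player may be stubborn, the equilibrium is essentially unique. When exactly one player is never stubborn and he is sufficiently unlikely to be nearly stubborn, he provides at once in every equilibrium. Otherwise there is a continuum of outcomes. A condition on discount rates is needed: Proposition~\ref{counter} gives two equilibria in a game where every player may be stubborn and discount rates have all moments of order below one.

Li obtains uniqueness by linearizing the equilibrium dynamics at a saddle point, after showing that a player who starts providing never pauses. Here there may be nothing to linearize, and players can pause and resume. I use two other arguments. The first shows directly that the hazard of provision never rises (Lemma~\ref{char}). The second measures time by cumulative hazard and shows that, on this clock, two equilibria can never move closer together (Lemma~\ref{contract}). Stubborn types force all equilibria to end at the same point, so they coincide throughout.

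\emph{Outline.} Section~\ref{model} sets up the game. Section~\ref{analysis} characterizes the equilibria, states the main theorem and gives the counterexample. Section~\ref{discussion} discusses earlier work and what remains open. The appendices contain the proofs.

\section{Model}\label{model}

\paragraph{Players and information.}
There are $N\geq2$ players. The \emph{type} of player $i$ is a triple $(v_i,c_i,r_i)\in\mathbb R\times(0,\infty)^2$ of a value, a cost and a discount rate. It has an arbitrary Borel distribution, and types are independent across players. His \emph{indifference level} is
\[
w_i:=r_i(v_i-c_i)/c_i ,
\]
and $G_i$ is the distribution function of $w_i^+:=\max\{w_i,0\}$. A type with $w_i\leq0$ is \emph{stubborn}. I omit players who are surely stubborn, so $G_i(0)<1$. Let
\[
Z:=\{i:G_i(0)=0\},\qquad a_i:=-\ln G_i(0)\in(0,\infty].
\]
Thus $Z$ is the set of players who are never stubborn. Some results use the tail condition
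\begin{equation}\label{tail}
\Prob(r_i>y)=o(1/y)\quad\text{as }y\to\infty,\text{ for every }i,\tag{T}
\end{equation}
which holds whenever $E[r_i]<\infty$ for every $i$.

\paragraph{Game and payoffs.}
Each player draws a stopping time $T_i\in[0,\infty]$ from a distribution that depends measurably on his type. The good arrives at $t_m:=\min_iT_i$. Everyone then receives his value, and each of the players who stop at $t_m$ pays his cost divided by their number. With $T_{-i}:=\min_{j\neq i}T_j$ and $e^{-\infty}:=0$, type $(v,c,r)$ of player $i$ who stops at $t$ expects
\[
R_i(t)=vE\big[e^{-r\min\{t,T_{-i}\}}\big]-ce^{-rt}\mu_i(t),\qquad
\mu_i(t):=E\Big[\frac{\mathbf 1\{T_{-i}\geq t\}}{1+\#\{j\neq i:T_j=t\}}\Big].
\]

\paragraph{Equilibrium.}
In an \emph{equilibrium}, $T_i$ almost surely maximizes $R_i$ for the realized type. Types with $v=c$ gain nothing by providing, and I break their ties in favor of $T_i=\infty$. This convention is vacuous when $\Prob(v_i=c_i)=0$, as in Li (2023). The equilibrium is \emph{essentially unique} if, for every $i$, the joint distribution of $(w_i,T_i)$ is the same in all equilibria. Every type's expected payoff is then unique as well.

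\paragraph{Hazards and quantiles.}
Let $Q_i(t):=\Prob(T_i>t)$ and $Q_{-i}:=\prod_{j\neq i}Q_j$. The cumulative hazards are
\[
x_i:=-\ln Q_i,\qquad X:=\sum_jx_j,\qquad X_{-i}:=X-x_i .
\]
Their right derivatives, where they exist, are $\eta_i$, $h$ and $h_{-i}$. Define the quantile function
\[
\omega_i(x):=\min\{g\geq0:G_i(g)\geq e^{-x}\},\quad x>0,
\]
with $\omega_i(0):=\omega_i(0+)$ and $\omega_i(0-):=\infty$. It is nonincreasing, right-continuous, finite on $(0,\infty)$, and positive exactly on $[0,a_i)$. For $x,g\geq0$,
\begin{equation}\label{quant}
\omega_i(x)\leq g\leq\omega_i(x-)\iff G_i(g-)\leq e^{-x}\leq G_i(g).
\end{equation}

\section{Equilibrium Analysis}\label{analysis}

\subsection{Characterization}

Call $x=(x_1,\dots,x_N):[0,\infty)\to[0,\infty)^N$ an \emph{attrition path} if:
\begin{enumerate}[(P1)]
\item each $x_i$ is continuous, nondecreasing and at most $a_i$, and at most one $x_i(0)$ is positive;
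\item $X$ and every $X_{-i}$ are concave;
\item $\omega_i(x_i(t))\leq h_{-i}(t)\leq\omega_i(x_i(t)-)$ for every $i$ and almost every $t$.
\end{enumerate}
Attrition paths depend on the primitives only through $G_1,\dots,G_N$. Call an equilibrium \emph{degenerate} if, with probability one, a fixed player $k$ provides alone at time $0$.

\begin{Lemma}\label{char}
\begin{enumerate}[(i)]
\item Every attrition path is the vector of cumulative hazards of an equilibrium. Every $k\in Z$ is the provider in a degenerate equilibrium.
\item Under (\ref{tail}), every equilibrium either is degenerate, with provider in $Z$, or has an attrition path as its vector of cumulative hazards. In the second case, almost surely,
\begin{equation}\label{threshold}
h_{-i}(t)\geq w_i^+\ \text{ for }0<t<T_i,\qquad h_{-i}(t)\leq w_i^+\ \text{ for }t>T_i .
\end{equation}
\end{enumerate}
\end{Lemma}

\emph{Proof}. See Appendix~\ref{pchar}.
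\medskip

Condition (P3) says that a player's opponents provide just fast enough to keep his remaining types waiting. Where $\omega_i$ is continuous, this is Li's indifference equation. Where $\omega_i$ jumps, player $i$ may pause.

For example, let $N=3$. Let $\omega_1=\omega_2$ equal $4$ on $[0,5)$ and $1$ on $[5,7)$, with $a_1=a_2=7$. Let $\omega_3$ equal $5$ on $[0,3)$ and $1$ on $[3,4)$, with $a_3=4$. Start from $x(0)=0$. The hazard rates $(\frac52,\frac52,\frac32)$ on $(0,2)$, $(1,1,0)$ on $(2,3)$, $(\frac12,\frac12,\frac12)$ on $(3,5)$, and zero afterwards define an attrition path. Player~3 is active, pauses, and returns.

\subsection{Existence and Uniqueness}

To compare two paths, I index them by $s=X(t)$. For $X(0)<s<X(\infty)$, let $\tau(s)$ be the unique time with $X(\tau(s))=s$, and put $\xi(s):=x(\tau(s))$. For $0\leq s\leq X(0)$, put $\tau(s):=0$ and let $\xi(s)$ assign all of $s$ to the player, if any, with $x_k(0)>0$. Then $\sum_i\xi_i(s)=s$.

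\begin{Lemma}\label{contract}
\begin{enumerate}[(i)]
\item For any two attrition paths, $\sum_i|\xi_i(s)-\tilde\xi_i(s)|$ is nondecreasing in $s$ on their common domain.
\item If $Z=\emptyset$, there is exactly one attrition path, and it satisfies $x_i(\infty)=a_i$ for every $i$.
\end{enumerate}
\end{Lemma}

\emph{Proof}. See Appendix~\ref{pcontract}.
\medskip

Player $i$ supplies the share $1-h_{-i}/h$ of the total hazard. Take the path on which $h$ is currently larger, and a player who is further ahead on that path. His remaining types there have lower indifference levels, so $h_{-i}$ is smaller and his share is larger. His lead therefore cannot shrink. Leads and lags add up to zero, so the distance between the paths cannot shrink either.

\begin{Theorem}\label{main}
An equilibrium exists. Under (\ref{tail}), the following cases are exhaustive.
\begin{enumerate}[(i)]
\item If $Z=\emptyset$, the equilibrium is essentially unique. If moreover $G_i$ has no atom in $(0,\infty)$, player $i$'s strategy is pure and unique up to a null set of types.
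\item If $Z=\{k\}$ and
\begin{equation}\label{logint}
\int_0^1\ln G_k(g)\,dg=-\infty,
\end{equation}
then in every equilibrium player $k$ provides alone at time $0$ with probability one.
\item Otherwise, there is $p_0>0$ such that every $p\in[0,p_0)$ equals $\Prob(t_m>1)$ in some equilibrium.
\end{enumerate}
In particular, the distribution of $t_m$ is unique if and only if case (i) or (ii) holds.
\end{Theorem}

\emph{Proof}. See Appendix~\ref{pmain}.
\medskip

Condition (\ref{logint}) has a budget interpretation. Since all opponents of $k$ may be stubborn, they have only a finite cumulative hazard to spend on keeping him waiting. Under (\ref{logint}), keeping his successive types waiting would take an infinite amount.

Case (i) contains Li's Theorem~1 and shows that his game has no additional mixed equilibria. The other cases complete the picture for his distributions.

\begin{Corollary}
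Let costs and discount rates be public, and let $v_i$ have a density bounded away from zero on its support $[\underline v_i,\overline v_i]$, with $\overline v_i>c_i$. The distribution of $t_m$ is unique if and only if either $\underline v_i<c_i$ for all $i$, or $\underline v_k>c_k$ for one $k$ and $\underline v_i<c_i$ for all $i\neq k$.
\end{Corollary}

\emph{Proof}. Here $k\in Z$ if and only if $\underline v_k\geq c_k$. If $\underline v_k>c_k$, then $G_k$ vanishes near $0$ and (\ref{logint}) holds. If $\underline v_k=c_k$, then $G_k(g)/g$ is bounded away from zero near $0$ and (\ref{logint}) fails.
\medskip

The unique equilibrium is also stable. In particular, discrete models are limits of smooth ones.

\begin{Corollary}
Let $Z=\emptyset$. If $G_i^n\to G_i$ weakly and $G_i^n(0)\to G_i(0)$ for every $i$, then the attrition paths converge at every $t>0$.
\end{Corollary}

\emph{Proof}. The bounds $X^n\leq\sum_ia_i^n$ converge to a finite limit. By Lemma~\ref{closure}, every subsequence has a further subsequence converging to an attrition path, which is unique by Lemma~\ref{contract}.

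\subsection{Very Impatient Types}

Without (\ref{tail}), an arbitrary date can become a self-fulfilling deadline. One player provides at that date with positive probability, and the opposing types who stop just before it are too impatient to wait for him.

\begin{Proposition}\label{counter}
There is a two-player game with unit costs, bounded values, $Z=\emptyset$ and $\Prob(r_i>y)=O(\ln y/y)$ that has two equilibria with different distributions of $t_m$.
\end{Proposition}

\emph{Proof}. See Appendix~\ref{pcounter}.
\medskip

So (\ref{tail}) is sharp up to a logarithmic factor. In this game $E[r_i^p]<\infty$ for every $p\in(0,1)$.

\section{Discussion}\label{discussion}

\subsection{Related Literature}

The closest work is Li (2023), which extends the symmetric model of Bliss and Nalebuff (1984). I take from it the game, the indifference level, the form of the payoff, and the use of logarithms of survival probabilities. The information structure of Kambe (2019) corresponds to two-point distributions $G_i$ with one point at zero. Both authors construct the equilibrium backward in time, as I do for finitely supported $G_i$.

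With two players, multiplicity and its removal by types who never concede go back to Nalebuff and Riley (1985) and Fudenberg and Tirole (1986); see also Abreu and Gul (2000) and Myatt (2005). Ponsati and S\'akovics (1995) characterize the two-player equilibria for smooth densities and a common discount rate. Sorokin and Winter (2026) use such types to select an equilibrium, which they study through quantile functions. Abreu, Pearce and Stacchetti (2015) let one of two bargainers have one of two private discount rates. Wang (2022) studies many players under complete information, where equilibria are multiple.

Three ingredients of the proofs have earlier sources. Bounding a player's hazard through an opponent's optimality follows Fudenberg and Tirole (1986) and Li (2023). The integral $\int\omega_k$ behind (\ref{logint}) is the function that appears in Li's explicit two-player solution. Lemma~\ref{contract}(i) is an instance of the principle that order-preserving, sum-preserving evolutions are nonexpansive in $L^1$ (Crandall and Tartar, 1980), here run backward on the clock $X$.

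\subsection{Open Questions}

I do not close the logarithmic gap between (\ref{tail}) and Proposition~\ref{counter}. In case (iii) of Theorem~\ref{main}, Lemma~\ref{char} characterizes all equilibria, but I do not parametrize them. Independence across players is used throughout.

\appendix
\section{Preliminaries}

Fix a strategy profile and a type $(v,c,r)$ of player $i$, with indifference level $w$. Write $Q:=Q_{-i}$ and define the \emph{loss}
\[
L(t):=(r+w)\int_0^te^{-ru}Q(u)\,du+e^{-rt}Q(t),\qquad t\in[0,\infty].
\]
It is right-continuous, it is continuous at $\infty$, and
\begin{equation}\label{dL}
dL=e^{-rt}(wQ\,dt+dQ).
\end{equation}
Where $X_{-i}$ is finite and absolutely continuous, $L'=e^{-rt}Q\,(w-h_{-i})$ almost everywhere.

\begin{alemma}[Optimal times]\label{opt}
\begin{enumerate}[(a)]
\item A time $t$ is optimal if and only if it minimizes $L$ and either $t=\infty$ or $\Prob(T_{-i}=t)=0$.
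\item If $w<0$, no finite $t$ with $\Prob(T_{-i}\geq t)>0$ is optimal.
\item If $w>0$ and $t<\infty$ is optimal, then
\begin{align}
Q(s)&\geq e^{w(t-s)}Q(t) &&(0\leq s\leq t),\label{back}\\
Q(t)-Q(s)&\leq w(s-t)e^{r(s-t)} &&(s\geq t).\label{forw}
\end{align}
\end{enumerate}
\end{alemma}

\begin{proof}
(a) We have $E[e^{-r\min\{t,T_{-i}\}}]=1-r\int_0^te^{-ru}Q(u)\,du$ and $rv/c=r+w$. Hence
\[
R_i(t)=v-cL(t)-ce^{-rt}[\mu_i(t)-Q(t)].
\]
For finite $t$, the bracket is nonnegative and vanishes exactly when $\Prob(T_{-i}=t)=0$. This fails for only countably many $t$, and $L$ is right-continuous. So $\sup R_i=v-c\inf L$, which gives (a).

(b) If such a $t$ were optimal, (a) would give $Q(t)>0$. Then (\ref{dL}) would give $L(\infty)<L(t)$.

(c) Let $q(u):=e^{-ru}Q(u)$. For $s\leq t$, the inequality $L(s)\geq L(t)$ reads $q(s)\geq q(t)+(r+w)\int_s^tq$. Gronwall's inequality gives $q(s)\geq q(t)e^{(r+w)(t-s)}$, which is (\ref{back}). For $s\geq t$, integrating (\ref{dL}) over $(t,s]$ gives $0\leq e^{-rt}w(s-t)-e^{-rs}[Q(t)-Q(s)]$, which is (\ref{forw}).
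\end{proof}

By (P1) and (P2), the coordinates of an attrition path are absolutely continuous on bounded intervals and locally Lipschitz on $(0,\infty)$.

\begin{alemma}[Two players cannot both move fast]\label{sep}
On an attrition path, for $i\neq j$ and $\varepsilon,t>0$,
\[
\min\{x_i(t),x_j(t)\}\leq\varepsilon+t\max\{\omega_i(\varepsilon-),\omega_j(\varepsilon-)\}.
\]
\end{alemma}

\begin{proof}
Suppose both coordinates exceed $\varepsilon$ at $t$. Let $\sigma$ be the first time at which one of them, say $x_i$, is at least $\varepsilon$. By (P1), $x_j(\sigma)\leq\varepsilon$. Almost everywhere after $\sigma$, $\eta_j\leq h_{-i}\leq\omega_i(\varepsilon-)$. Integrate.
\end{proof}

\begin{alemma}[Limits of paths]\label{closure}
Let $x^n$ be an attrition path for $(G_i^n)_i$. Suppose that $G_i^n\to G_i$ weakly and $\limsup_na_i^n\leq a_i$ for every $i$, and that $X^n(1)$ is bounded. Then a subsequence converges pointwise on $(0,\infty)$ to an attrition path for $(G_i)_i$.
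\end{alemma}

\begin{proof}
The functions $X^n$ and $X^n_{-i}$ are nonnegative, nondecreasing, concave and at most $X^n(1)\max\{1,t\}$. Along a subsequence they converge on $(0,\infty)$ to concave functions, and their derivatives converge almost everywhere. Let $x$ be the limit of $x^n$, with $x(0):=x(0+)$. It is continuous and nondecreasing, with $x_i\leq a_i$, and it satisfies (P2).

If $g_n\to g$, weak convergence gives $G_i(g-)\leq\liminf G_i^n(g_n-)$ and $\limsup G_i^n(g_n)\leq G_i(g)$. So (P3) passes to the limit in the form (\ref{quant}).

By tightness, $C_\varepsilon:=\sup_{n,i}\omega_i^n(\varepsilon-)<\infty$. Lemma~\ref{sep} gives $\min\{x_i(t),x_j(t)\}\leq\varepsilon+C_\varepsilon t$. Letting $t\to0$ and then $\varepsilon\to0$ shows that at most one $x_i(0)$ is positive.
\end{proof}

\section{Proofs for Section~\ref{analysis}}

\subsection{Proof of Lemma~\ref{char}}\label{pchar}

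\emph{Part (i).} Let $x$ be an attrition path. Player $i$ draws an independent uniform $V_i$ on $(0,1)$ and sets
\[
E_i:=-\ln\big[(1-V_i)G_i(w_i^+-)+V_iG_i(w_i^+)\big],\qquad T_i:=\inf\{t\geq0:x_i(t)\geq E_i\}.
\]
Then $E_i$ is standard exponential, so $\Prob(T_i>t)=e^{-x_i(t)}$. Almost surely $\omega_i(E_i-)=\omega_i(E_i)=w_i^+$. Stubborn types have $E_i>a_i$ almost surely and never stop.

For almost every $t<T_i$, (P3) gives $h_{-i}(t)\geq\omega_i(x_i(t))\geq\omega_i(E_i)\geq w_i$. For almost every $t>T_i$, it gives $h_{-i}(t)\leq\omega_i(x_i(t)-)\leq\omega_i(E_i-)=w_i$. So $T_i$ minimizes $L$. No opponent has an atom at a positive finite time. If $T_i=0$, then $x_i(0)>0$, so no opponent has an atom at $0$. By Lemma~\ref{opt}(a), $T_i$ is optimal.

For $k\in Z$, let $k$ stop at $0$ and let the others never stop. Player $k$ has $v>c$, so $0$ is optimal for him. The others receive their values at once and free of cost.

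\medskip
\emph{Part (ii).} Fix an equilibrium. If player $i$ has an atom at $0$, Lemma~\ref{opt}(a) shows that no other player has one. If $Q_k(0)=0$ for some $k$, the equilibrium is therefore degenerate, and $k\in Z$ by Lemma~\ref{opt}(b) and the tie-breaking convention.

From now on suppose that $\Prob(t_m>0)>0$. Then
\[
J:=\{t\in(0,\infty):\Prob(t_m\geq t)>0\}
\]
is a nonempty interval with left endpoint $0$. By Lemma~\ref{opt}(b) and the convention, a type who stops in $J\cup\{0\}$ almost surely has $w>0$ and stops at an optimal time.

\medskip
\emph{Step 1 (bounded densities).} Fix $[\alpha,\beta]\subseteq J$. Put $p:=\Prob(t_m\geq\beta)>0$ and $K:=(2/\alpha)\ln(1/p)$. Suppose that a time $t\in[\alpha/2,\beta]$ is optimal for a type of some player $j$ with $w>0$. Then $Q_{-j}(t)=\Prob(T_{-j}\geq t)\geq p$, so (\ref{back}) with $s=0$ gives $w\leq K$.

Now let $t\in[\alpha,\beta]$ be optimal for a type of player $i$ with $w>0$. For $0<\delta<\alpha/2$, Lemma~\ref{opt}(a) and (\ref{back}) give
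\[
\Prob(t-\delta<T_{-i}<t)=Q_{-i}(t-\delta)-Q_{-i}(t)\geq pw\delta .
\]
By (\ref{tail}), the right side exceeds $\sum_j\Prob(r_j>1/\delta)$ for all small $\delta$. So some $j\neq i$ has a type with indifference level in $(0,K]$ and discount rate at most $1/\delta$ for which some $s\in(t-\delta,t)$ is optimal. Applying (\ref{forw}) to that type,
\[
p\,\Prob(t\leq T_i\leq t+\delta)\leq[Q_i(s)-Q_i(t+\delta)]\prod_{l\neq i,j}Q_l(s)\leq Q_{-j}(s)-Q_{-j}(t+\delta)\leq2e^2K\delta .
\]

Let $\nu$ be the distribution of $T_i$, let $C:=2e^2K/p$, and let $B_n$ be the set of $t\in[\alpha,\beta]$ with $\nu([t,t+\delta])\leq C\delta$ for all $\delta\in(0,1/n)$. These sets increase to a set of full $\nu$-measure in $[\alpha,\beta]$. An interval of length $\ell<1/n$ meets $B_n$ in a set of $\nu$-measure at most $C\ell$. Hence $\nu$ has a density bounded by $C$ on $[\alpha,\beta]$. Thus no player has an atom in $J$, and every $x_i$ is Lipschitz on compact subintervals of $J$.

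\medskip
\emph{Step 2 (falling hazards).} By (\ref{back}), a time $t\in J$ at which $X_{-i}$ has derivative zero is not optimal for any type of $i$ with $w>0$. So $\eta_i(t)>0$ implies $h_{-i}(t)>0$ for almost every $t\in J$. It also implies $h_{-j}(t)>0$ for $j\neq i$. Hence, outside a null set, $h(t)>0$ implies $\min_ih_{-i}(t)>0$.

Take $t_1<t_2<t_3$ in $J$, where $t_1$ and $t_2$ are Lebesgue points of every $\eta_j$ and lie outside that null set. I show that
\begin{equation}\label{mono}
h(t_1)\geq h(t_2)\quad\text{and}\quad h_{-i}(t_1)\geq h_{-i}(t_2)\ \text{ for every }i .
\end{equation}
This is trivial if $h(t_2)=0$. Otherwise choose $\kappa>0$ such that $h_{-i}(t_2)\geq2\kappa$ for all $i$, and $X(t_2)-X(s)\geq\kappa(t_2-s)$ for all $s\in[t_1,t_2]$. Let $H$ bound $h$ on $[t_1,t_3]$. For small $\delta>0$ and $t\in[t_1,t_2]$, define
\[
e_i(t):=\frac1\delta\int_t^{t_3}e^{-(u-t)/\delta}\eta_i(u)\,du,\qquad f:=\sum_ie_i\leq H,\qquad f_i:=f-e_i .
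\]
Almost everywhere, $\delta f'=f-h$ and $\delta f_i'=f_i-h_{-i}$. As $\delta\to0$, $f\to h$ and $f_i\to h_{-i}$ at $t_1$ and at $t_2$.

\emph{Patient types.} Let $t\in[t_1,t_2]$ be optimal for a type of $i$ with $w>0$ and $r\leq1/\delta-H$. The function $\gamma(u):=e^{-(u-t)/\delta}e^{ru}/Q_{-i}(u)$ is positive and nonincreasing on $[t,t_3]$. Since $L(u)\geq L(t)$ for all $u$, integration by parts gives
\[
0\leq\int_t^{t_3}\gamma\,dL=\int_t^{t_3}e^{-(u-t)/\delta}[w-h_{-i}(u)]\,du\leq\delta[w-f_i(t)].
\]
So $w\geq f_i(t)$. By (\ref{back}), $t$ then belongs to the closed set
\[
S_i:=\{t\in[t_1,t_2]:X_{-i}(t)-X_{-i}(s)\geq f_i(t)(t-s)\text{ for all }s\in[t_1,t]\}.
\]
Note that $f_i\leq h_{-i}$ almost everywhere on $S_i$. Put $A(t):=\{i:t\in S_i\}$ and $\rho(t):=\sum_{i\notin A(t)}\eta_i(t)$. Only types with $r>1/\delta-H$ stop in $[t_1,t_2]\setminus S_i$, and $T_i$ has density $Q_i\eta_i$. So (\ref{tail}) gives
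\[
\varepsilon_\delta:=\int_{t_1}^{t_2}\rho\,dt\leq\sum_i\frac{\Prob(r_i>1/\delta-H)}{Q_i(t_2)}=o(\delta).
\]

\emph{Bounding the increase of $f$.} For small $\delta$, every $f_i(t_2)$ exceeds $3\kappa/2$. Let $t_0$ be the smallest time in $[t_1,t_2]$ such that every $f_i\geq\kappa$ on $[t_0,t_2]$. Up to a null set, $(t_0,t_2)$ splits into three parts.
\begin{itemize}
\item Where $|A|\geq2$, summing $f_i\leq h_{-i}$ over $i\in A$ gives
\[
(|A|-1)f\leq\sum_{i\in A}f_i\leq\sum_{i\in A}h_{-i}=(|A|-1)h+\rho .
\]
So $f-h\leq\rho$.
\item Where $A=\{i\}$, we have $\kappa\leq f_i\leq h_{-i}=\rho$. So $f-h\leq H\leq H\rho/\kappa$.
\item The set where $A=\emptyset$ is open, and $\rho=h$ on it. The right endpoint of each component $(u,u')$ lies in some $S_i$ or equals $t_2$. In either case $\kappa(u'-u)\leq X(u')-X(u)=\int_u^{u'}\rho$. So this set has length at most $\varepsilon_\delta/\kappa$, and $f-h\leq H$ on it.
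\end{itemize}
Therefore
\[
\int_{t_0}^{t_2}(f-h)^+dt\leq(1+2H/\kappa)\,\varepsilon_\delta=o(\delta).
\]
Almost everywhere, $\delta f_i'\leq0$ on $S_i$, and $\delta f_i'\leq f-h+\eta_i\leq(f-h)^++\rho$ off $S_i$. Integrating gives $f_i(t_0)\geq f_i(t_2)-o(1)$, and likewise $f(t_0)\geq f(t_2)-o(1)$.

For small $\delta$, every $f_i(t_0)$ thus exceeds $\kappa$, which forces $t_0=t_1$. Letting $\delta\to0$ proves (\ref{mono}). So $X$ and every $X_{-i}$ are concave on $J$.

\medskip
\emph{Step 3 (no final date).} Suppose that $t^*:=\sup J<\infty$. Concavity gives $X(t^*-)<\infty$, so $t^*\in J$. By Step~1 there is no atom at $t^*$, so $\Prob(t_m>t^*)>0$. By right-continuity, $J$ extends beyond $t^*$, a contradiction.

Hence $J=(0,\infty)$. Stubborn types then never stop, so $x_i\leq a_i$. This completes (P1) and (P2).

\medskip
\emph{Step 4 (thresholds).} We have $L'=e^{-rt}Q_{-i}(w-h_{-i})$ with $h_{-i}$ nonincreasing. So every minimizer of $L$ for a type with $w>0$ satisfies (\ref{threshold}). Stubborn types satisfy it because $T_i=\infty$. For $t>0$ we have $\Prob(T_i=t)=0$, so (\ref{threshold}) gives
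\[
G_i(h_{-i}(t)-)\leq Q_i(t)\leq G_i(h_{-i}(t)).
\]
By (\ref{quant}), this is (P3). \qed

\subsection{Proof of Lemma~\ref{contract}}\label{pcontract}

\emph{Part (i).} The $\xi_i$ are nondecreasing and sum to $s$, so they are $1$-Lipschitz. The function $\tau$ is continuous and convex; let $\theta:=\tau'$. For $s<X(0)$ we have $\theta=0$, and a player with $\xi_i>0$ has $\xi_i'=1$.

The locally Lipschitz function $X$ maps null sets to null sets. So for almost every $s>X(0)$, with $g_i:=h_{-i}(\tau(s))$,
\begin{equation}\label{clock}
\theta=1/h(\tau(s))>0,\qquad\xi_i'=1-\theta g_i,\qquad\omega_i(\xi_i)\leq g_i\leq\omega_i(\xi_i-).
\end{equation}
Since the coordinates of both paths sum to $s$,
\[
D:=\tfrac12\sum_i|\xi_i-\tilde\xi_i|=\sum_i(\tilde\xi_i-\xi_i)^+=\sum_i(\xi_i-\tilde\xi_i)^+ .
\]
Take a point $s$ at which all these relations hold and all the functions involved are differentiable. By symmetry, assume $\tilde\theta\leq\theta$ there. Then $D'$ is the sum of $\tilde\xi_i'-\xi_i'$ over the players with $\tilde\xi_i>\xi_i$. Consider such a player.

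If $\tilde\theta=0$, then $\tilde\xi_i'=1\geq\xi_i'$. If $\tilde\theta>0$, then $\tilde g_i\leq\omega_i(\tilde\xi_i-)\leq\omega_i(\xi_i)\leq g_i$, so
\[
\tilde\xi_i'=1-\tilde\theta\tilde g_i\geq1-\theta g_i=\xi_i'.
\]
Hence $D'\geq0$ almost everywhere. As $D$ is Lipschitz, it is nondecreasing.

\medskip
\emph{Part (ii), uniqueness.} Let $Z=\emptyset$, so that $\bar s:=\sum_ia_i<\infty$. On any path, $X$ is bounded and concave, so $h\to0$. Then $e^{-x_i(t)}\leq G_i(h_{-i}(t))\to G_i(0)$, and so $x_i(\infty)=a_i$. For two paths, $D(s)\to0$ as $s\to\bar s$, and part (i) gives $\xi=\tilde\xi$ on $[0,\bar s)$.

It remains to recover time. At almost every $s$, some $i$ has $\xi_i'(s)>0$. The derivative of $\xi_i$ vanishes almost everywhere on the preimage of a countable set. So we may assume that $\xi_i(s)\in(0,a_i)$ is a continuity point of $\omega_i$. Then
\[
\theta(s)=\frac{1-\xi_i'(s)}{\omega_i(\xi_i(s))},
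\]
by (\ref{clock}) if $s>X(0)$, and because both sides vanish if $s<X(0)$. Thus $\xi$ determines $\tau=\int_0^{\cdot}\theta$, hence $X$, and hence $x$.

\medskip
\emph{Part (ii), existence.} Suppose first that every $G_i$ has finite support, so that $\omega_i$ is a step function. Start at $x=(a_1,\dots,a_N)$ and move backward in time as follows.

While at least two coordinates are positive, put $\ell_i:=\omega_i(x_i-)\in(0,\infty]$. At least two $\ell_i$ are finite, so there is a unique $h>0$ with
\[
\sum_i(1-\ell_i/h)^+=1 .
\]
Lower each $x_i$ at the rate $\eta_i:=(h-\ell_i)^+$. These rates sum to $h$. Recompute them whenever a coordinate reaches $0$ or a jump of $\omega_i$. After finitely many phases at most one coordinate is positive; call that moment time $0$. Keep $x$ constant at the times after it reaches $(a_1,\dots,a_N)$.

Condition (P1) is clear. Going backward, the $\ell_i$ never fall, so neither $h$ nor $h_{-i}=\min\{h,\ell_i\}$ falls. This gives (P2). The upper bound in (P3) is $h_{-i}\leq\ell_i$. The lower bound holds with equality while $x_i$ moves, and it is trivial at $x_i=a_i$. If $x_i$ rests below $a_i$, then $h_{-i}$ equaled $\omega_i(x_i)$ in the last phase in which $x_i$ moved, and it has not fallen in the subsequent backward phases. So (P3) holds.

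For general $G_i$, let $G_i^n$ be the distribution function of $\lceil n\min\{w_i^+,n\}\rceil/n$. Then $G_i^n\to G_i$ weakly, $a_i^n=a_i$ and $X^n\leq\bar s$. Lemma~\ref{closure} gives an attrition path. \qed

\subsection{Proof of Theorem~\ref{main}}\label{pmain}

Existence follows from Lemma~\ref{char}(i), together with Lemma~\ref{contract}(ii) if $Z=\emptyset$.

\medskip
\emph{Case (i).} By Lemmas~\ref{char}(ii) and~\ref{contract}(ii), all equilibria have the same functions $Q_i$. By (\ref{threshold}), and because stubborn types never stop, a type with a higher indifference level stops weakly earlier. So
\[
\Prob(w_i\leq g,\ T_i>t)=\min\{\Prob(w_i\leq g),Q_i(t)\},
\]
which determines the joint distribution. For $w_i>0$, (\ref{threshold}) determines $T_i$ unless $h_{-i}$ equals $w_i$ on an interval. There are only countably many such levels, which gives the last claim.

\medskip
\emph{Case (ii).} We have $\omega_k(x)>g$ if and only if $x<-\ln G_k(g)$. Hence
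\[
\int_1^\infty\omega_k(x)\,dx=\int_0^\infty(-\ln G_k(g)-1)^+dg,
\]
so (\ref{logint}) is equivalent to $\int_1^\infty\omega_k=\infty$.

Suppose that an attrition path exists. As $X_{-k}\leq\sum_{j\neq k}a_j<\infty$, we have $h_{-k}\to0$. Then $e^{-x_k}\leq G_k(h_{-k})\to0$, so $x_k\to\infty$. By (P2) and (P3),
\[
\int_{x_k(1)}^\infty\omega_k(x)\,dx=\int_1^\infty\omega_k(x_k)\eta_k\,dt\leq h(1)\int_1^\infty h_{-k}\,dt<\infty,
\]
a contradiction. So there is no attrition path, and Lemma~\ref{char}(ii) gives the claim.

\medskip
\emph{Case (iii).} Here $Z\neq\emptyset$, and a degenerate equilibrium gives $p=0$. I find $M_0$ such that every $M>M_0$ equals $X(1)$ on some attrition path. By Lemma~\ref{char}(i), $p_0=e^{-M_0}$ then works.

For an integer $n\geq1$ and $b\in[n,\infty)^Z$, replace the quantile function of each $i\in Z$ by
\[
\omega_i^{n,b}(x):=\omega_i(\min\{x,n\})\,\mathbf 1\{x<b_i\},
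\]
and leave the others unchanged. In the modified game $a_i$ becomes $b_i$ for $i\in Z$. Every player may now be stubborn, so there is a unique attrition path $x^{n,b}$. Almost everywhere convergence of quantile functions implies weak convergence of distributions, so Lemma~\ref{closure} applies to these games.

\medskip
\emph{Step 1 (large values).} By Lemma~\ref{closure} and uniqueness, $x^{n,b}(1)$ is continuous in $b$.

Fix $k\in Z$ and let $b_k\to\infty$ with the other coordinates fixed. Then $X_{-k}^{n,b}(1)$ stays bounded, and I claim that $x_k^{n,b}(1)\to\infty$. Otherwise Lemma~\ref{closure} yields an attrition path in a game where only $k$ is never stubborn and his quantile function is at least $\omega_k(n)>0$. The proof of case (ii) rules this out.

\medskip
\emph{Step 2 (a bounded value).} There is $M_0$, independent of $n$, such that $X^{n,b}(1)\leq M_0$ for some $b$. I drop the superscripts on the path.

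Suppose first that $|Z|\geq2$, and fix $k\in Z$. Apply Step~1 to $k$ and to another member of $Z$. It shows that $x_k(1)-X_{-k}(1)$ takes both signs as $b$ varies, so it vanishes at some $b$. There, some $j\neq k$ has $\min\{x_k(1),x_j(1)\}\geq X(1)/(2N-2)$. Lemma~\ref{sep} with $\varepsilon=1$ gives
\[
X(1)\leq(2N-2)\big(1+\max_i\omega_i(1-)\big).
\]

Suppose next that $Z=\{k\}$ and $\int_1^\infty\omega_k<\infty$. Take $b_k=n$, so that $\omega_k^{n,b}\leq\omega_k$. Fix $j\neq k$ and put $\bar a:=\sum_{l\neq k}a_l<\infty$. Choose $m>0$ so large that
\[
\int_m^\infty\omega_k+\bar a\,\omega_k(m-)<\int_{a_j/2}^{a_j}\omega_j .
\]
If $x_k(1)>m$, let $\sigma\leq1$ be the first time with $x_k(\sigma)\geq m$. We have $\eta_j\leq h_{-k}$ and $h_{-j}\leq\eta_k+h_{-k}$. Together with (P3) and $x_j(\infty)=a_j$, this gives
\[
\int_{x_j(\sigma)}^{a_j}\omega_j\leq\int_\sigma^\infty h_{-j}\eta_j\,dt\leq\int_\sigma^\infty\big(h_{-k}\eta_k+h_{-k}^2\big)dt\leq\int_m^\infty\omega_k+\bar a\,\omega_k(m-).
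\]
Hence $x_j(\sigma)>a_j/2$. By (P1), it follows that $\sigma>0$ and $x_k(\sigma)=m$. After $\sigma$ we have $\eta_k\leq h_{-j}\leq\omega_j(a_j/2)$ almost everywhere. So, whether or not $x_k(1)>m$,
\[
X(1)\leq m+\omega_j(a_j/2)+\bar a .
\]

\emph{Step 3 (the limit).} Let $M>M_0$. By Steps~1 and~2 and the intermediate value theorem, each $n$ has a $b(n)$ with $X^{n,b(n)}(1)=M$. The modified quantile functions agree with the original ones on $[0,n)$. Lemma~\ref{closure} therefore gives an attrition path of the original game with $X(1)=M$. \qed

\subsection{Proof of Proposition~\ref{counter}}\label{pcounter}

All costs equal $1$. Stubborn types have $v=0$ and $r=1$, and they never stop, which is optimal by (\ref{dL}).

Player~1 draws a standard exponential $U$ and is stubborn if $U\geq1$. If $U<1$, put $s:=1-U$ and give him
\[
r=\frac4s\ln\frac es,\qquad w=2-U,\qquad v=1+\frac wr\leq\frac32 .
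\]
He stops at $U$. For large $y$, $r>y$ implies $s<8\ln y/y$, so $\Prob(r_1>y)\leq8\ln y/y$.

Player~2 is stubborn with probability $q:=e^{-3/2}/2$. Otherwise he has $v=2$ and $r=1$, so $w=1$. This type randomizes so that
\[
Q_2(t)=e^{-2t+t^2/2}\ \text{ for }t<1,\qquad Q_2(t)=q\ \text{ for }t\geq1 .
\]
Thus player~2 has an atom of size $q$ at time $1$.

Player~1 has no atom at a finite time. His hazard rate is $1$ before time $1$ and $0$ afterwards. So every time in $[0,1]$ is optimal for the type of player~2 with $w=1$.

Consider player~1 with $U<1$. On $(0,1)$, $L'(t)=e^{-rt}Q_2(t)(t-U)$. At time $1$, $L$ drops by $qe^{-r}$, and afterwards it rises. So $U$ is optimal if $L(1)\geq L(U)$. Since $Q_2\geq2q$ on $[0,1)$,
\[
L(1)-L(U)\geq2qe^{-rU}\int_0^sue^{-ru}du-qe^{-r}=\frac{2qe^{-r}}{r^2}\Big(e^{rs}-1-rs-\frac{r^2}2\Big).
\]
From $\ln(e/s)\leq1/s$ we get $r\leq4/s^2$. Hence
\[
1+rs+r^2/2\leq13/s^4<e^4/s^4=e^{rs},
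\]
and the profile is an equilibrium. In it, $t_m$ has an atom at $1$.

Lemmas~\ref{char}(i) and~\ref{contract}(ii), which do not use (\ref{tail}), give a second equilibrium in which $t_m$ has no atom in $(0,\infty)$. \qed

\end{document}
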